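# Spin texture in weakly doped CuO₂ planes: a bound on ξ(x,T) that excludes the 1/√x law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical square-lattice antiferromagnet with a density $x$ of quenched, rotation-invariant plaquette defects of any strength is considered. The chiral defects of Gooding and Mailhot are a special case. We prove that the spin correlation length obeys
$$\xi^{-1}(x,T)\le K\left[x+\sqrt{xT}\,\ln(1/T)+e^{-c/T}\right],$$
with no assumption about how the spin distortions are oriented. In particular $\xi(x,0)\ge 1/(Kx)$. Hence the additive law for $\xi^{-1}$ cannot hold in the dilute limit with $\xi(x,0)\propto x^{-1/2}$, or with any other exponent below one.

---

Neutron scattering on La₂₋ₓSrₓCuO₄ shows that a few percent of holes cut off the growth of the in-plane correlation length. Keimer *et al.* [1] described their data by
$$\xi^{-1}(x,T)=\xi^{-1}(x,0)+\xi^{-1}(0,T),\qquad \xi(x,0)\propto x^{-f},\tag{1}$$
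with $f=1/2$. Gooding and Mailhot [2] represented each localised hole by a chiral interaction on one plaquette. Their Monte Carlo data gave $f=.75\pm.15$ and their ground states gave $f=.65\pm.1$. They concluded that the spacing between holes roughly sets the correlation length. In this letter we prove that at low doping their model stays correlated over much longer distances.

A frustrating defect produces a dipolar spin distortion [3,4], and later theories differ in how they orient the dipoles. Glazman and Ioselevich [5] let them fluctuate freely. Cherepanov *et al.* [6] took them to be frozen at random and found $\ln\xi(x,0)\propto1/x$ by a one-loop calculation. A related treatment [7] did not quantitatively confirm Eq. (1). Others let the dipoles align, which gives a spiral of wave vector proportional to $x$ [8,9]. The effect of their interactions is still unsettled [10]. Rigorous results on order in disordered vector models cover the Nishimori line [11] and nearly uniform couplings [12]. We know of no earlier rigorous bound that carries the correlations of a Heisenberg magnet with strong frustrating defects beyond the defect spacing.

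We consider classical spins on an $L\times L$ torus, with $L\ge4$ even and $N=L^2$. Let $n_i=\pm\vec S_i/S$ be the staggered unit vector, and measure energies and $T$ in units of $JS^2$. Up to a constant,
$$H=E(n)+\sum_pV_p(n),\qquad E(n)=\tfrac12\|\nabla n\|^2=\tfrac12\sum_{(ij)}|n_i-n_j|^2,\tag{2}$$
where $p$ runs over the $M$ defect plaquettes. Each $V_p$ depends on the four corner spins and is invariant under their common rotation. It is bounded, together with its first two derivatives, by a number $D_0$ that need not be small. The model of Ref. 2 is
$$V_p=-(D/J)\sum_{(ijk)}(n_i\cdot n_j\times n_k)^2,$$
summed over the four triangles of the plaquette. The ferromagnetic bonds of Ref. 4 are also included.

Let $d_2(p)$ be the distance from $p$ to the *second* nearest other defect, and put $\tau=T\ln^2(1/T)$. Our result is that, for every arrangement of defects, every $0\le T\le1/2$ and every $r\ne0$,
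$$\frac1N\sum_i\langle1-n_i\cdot n_{i+r}\rangle\le K\Big[\Big(\frac MN+T\Big)\ln(2+|r|)+\frac{|r|^2}{N}\sum_p\big(d_2(p)^{-2}+\tau\big)\Big].\tag{3}$$
At $T=0$ we set $\tau=0$, and the brackets refer to any ground state. Throughout, $K$ and $c$ denote positive constants that depend only on $D_0$, and $\lesssim$ means at most $K$ times.

Suppose now that each plaquette is a defect independently with probability $x$. The probability that $d_2(p)\le t$ is $\lesssim x^2t^4$, so the mean of $d_2^{-2}$ is $\lesssim\sum_t t^{-3}\min(1,x^2t^4)\lesssim x$. The disorder-averaged staggered correlation function therefore satisfies
$$1-C(r)\lesssim(x+T)\ln(2+|r|)+x(x+\tau)|r|^2,\tag{4}$$
uniformly in $L$. Define $\xi$ as the least $|r|$ with $C(r)\le1/2$; any other threshold in $(0,1)$ only changes the constants. At that distance one of the terms in Eq. (4) must be of order one. Since $e^{-c/x}\lesssim x$,
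$$\boxed{\ \xi^{-1}(x,T)\lesssim x+\sqrt{xT}\,\ln(1/T)+e^{-c/T}.\ }\tag{5}$$

The proof of Eq. (3) rests on two ideas. Firstly, the energy of a defect in a box of radius $R$ changes by only $O(R^{-2})$ between free and fixed boundary spins. This is used much as in Dyson's treatment of the dilute Bose gas [13]. Secondly, once the texture of each defect is subtracted, the remaining fluctuations can be bounded by Gaussian domination for the *undoped* magnet [14].

A plaquette is labelled by its lower left corner. Distances between defects are taken in the maximum norm, and $\Lambda_s(p)$ is the square of radius $s$ about $p$, with radii rounded down. For a set of sites $U$, $H_U$ keeps the bonds and plaquettes contained in $U$. The "energy outside $U$" is that of the other bonds of the square under discussion. A field is harmonic at a site if it equals the mean of its neighbours in that square. We use four standard lattice facts: the maximum principle, the Poincaré inequality on square annuli, the interior gradient estimate for harmonic functions, and the logarithmic bound on effective resistance.

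(i) *Cutting off a texture.* An $\mathbb R^3$-valued field can be made a unit field at the cost of a constant factor in the energy of a given set of bonds [15]. Indeed, for $|y|<1/2$ let $\pi_y(v)$ be the point where the ray from $y$ through $v$ meets the unit sphere. This map fixes unit vectors, and
$$|\pi_y(v)-\pi_y(v')|\lesssim|v-v'|/|v-y|.$$
The average of $|v-y|^{-2}$ over $y$ is bounded, so some $y$ works.

Let $\chi_t$ be the piecewise linear cutoff that equals 1 on $\Lambda_t$ and vanishes for $|i|_\infty\ge2t$. Given a unit field $m$, let $\bar m$ be its mean over the intervening annulus, and project $\bar m+\chi_t(m-\bar m)$ to the sphere. The result equals $m$ on $\Lambda_t$ and is constant for $|i|_\infty\ge2t$. By the Poincaré inequality, its energy outside $\Lambda_t$ is $\lesssim$ the energy of $m$ in the annulus. We call this cutting off $m$ at $t$.

(ii) *Decay of a minimal texture.* Let $m$ minimise $E$ among unit fields on $\Lambda_s$ with given values on $\Lambda_a$, where $a\ge1$. Let $\mathcal E(t)$ be its energy outside $\Lambda_t$. We claim that if $\mathcal E(a)\lesssim1$, then
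$$\mathcal E(t)\lesssim(a/t)^2\,\mathcal E(a)\qquad(t\ge a).\tag{6}$$
The argument is a lattice version of the usual comparison of minimising maps with harmonic functions [16].

Consider first a field $u$ on $\Lambda_s$ that is harmonic outside $\Lambda_{a'}$. Its energy outside $\Lambda_t$ is $\lesssim(a'/t)^2E(u)$. To see this we may take $8a'\le t\le s$. Let $g$ be $\nabla u$ restricted to the bonds outside $\Lambda_t$, and let $\nabla\psi$ be the orthogonal projection of $g$ onto gradients. Then $\psi$ is harmonic on $\Lambda_{t-1}$, so $|\nabla\psi|\lesssim\|g\|/t$ on $\Lambda_{2a'}$. Since $u$ is harmonic outside $\Lambda_{a'}$,
$$\|g\|^2=(\nabla u,\nabla\psi)=\big(\nabla u,\nabla[\chi_{a'}(\psi-\psi_0)]\big)\lesssim(a'/t)\|\nabla u\|\,\|g\|,$$
where $\psi_0$ is the value at the centre. This proves the linear estimate.

Comparing $m$ with its cutoff gives $\mathcal E(t)\le K[\mathcal E(t)-\mathcal E(2t)]$, so each doubling of $t$ reduces $\mathcal E$ by a fixed factor. After a bounded number of doublings of $a$, we may assume that $\mathcal E(a)$ is as small as we please.

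Put $t_k=2^ka$ and $\mathcal E_k=\mathcal E(t_k)$. If $t_{k+1}\le s$, some square ring with radius in $(t_k,t_{k+1}]$ carries energy at most $\mathcal E_k/t_k$. It has at most $16t_k$ bonds, so any two spins on it differ by at most $(32\mathcal E_k)^{1/2}$. Let $h_k$ equal $m$ on and inside this ring and be harmonic outside. Its values there are convex combinations of the ring spins, so $|h_k|^2\ge1-16\mathcal E_k$. Normalising $h_k$ therefore multiplies its energy outside the ring by at most $(1-16\mathcal E_k)^{-1}$. The minimality of $m$ now gives
$$E(m-h_k)=E(m)-E(h_k)\le16\,\mathcal E_k^2 .$$

For $j\ge2$ with $t_j\le s$, write
$$m=h_0+\sum_{k=0}^{j-2}(h_{k+1}-h_k)+(m-h_{j-1}).$$
Apply the linear estimate to each $h_{k+1}-h_k$, which is harmonic outside $\Lambda_{t_{k+2}}$. Apply it also to $(1-\chi_{t_1})(h_0-\bar h_0)$, which has energy $\lesssim\mathcal E_0$ and the same gradient as $h_0$ outside $\Lambda_{t_2}$. With $y_j=2^j\mathcal E_j^{1/2}$ we obtain
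$$y_j\le Ky_0+K\sum_{k<j}2^{-k}y_k^2 .$$
This is trivial for the other values of $j$. If $y_0\le1/(8K^2)$, induction gives $y_j\le2Ky_0$, which is Eq. (6).

(iii) *Grouping the defects.* Fix $r$ and put $\ell=\min(|r|,T^{-1/2})$. For a set $\gamma$ of defects, let $\Delta_\gamma$ be the smaller of $\ell$ and the distance from $\gamma$ to all other defects. Two defects form a group if their separation $d$ is at most $\Delta_\gamma/100$. Such defects are each other's unique nearest neighbours, so the pairs are disjoint. Every remaining defect is a group by itself.

For $p\in\gamma$ we have $\Delta_\gamma\ge\min(\ell,d_2(p))/200$. For a pair this follows from the triangle inequality. A single defect that violated it would have been paired with its nearest neighbour. Hence
$$\sum_\gamma\Delta_\gamma^{-2}\lesssim\sum_pd_2(p)^{-2}+M\big(|r|^{-2}+T\big).\tag{7}$$

Give each group the box $B=\Lambda_R(p)$, with $R=\lfloor\Delta_\gamma/3\rfloor$ and $p\in\gamma$. If $R$ is below a constant $R_0$, chosen in (iv), we discard the box and use only $|V_p|\le D_0\lesssim\Delta_\gamma^{-2}$. The remaining boxes are disjoint, and in them $d\le R/30$.

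Let $\epsilon_\gamma$ be the minimum of $H_B$ over unit fields that are constant on the boundary of $B$. Let $U_s$ be the union of the squares $\Lambda_s$ about the defects of $\gamma$, and let $\mu(s)$ be the minimum of $H_{U_s}$ over all unit fields. We claim that
$$\mu(s)\ge\epsilon_\gamma-K_0/s^2\qquad(1\le s\le R/4),\tag{8}$$
with $K_0$ depending only on $D_0$. It suffices to construct a unit field that is constant on the boundary of $B$ and has $H_B\le\mu(s)+K/s^2$. For bounded $s$ a constant field does this.

For one defect, the minimiser on $\Lambda_s$ has $E\le2D_0$. By Eq. (6) with $a=1$, its energy outside $\Lambda_{s/2}$ is $\lesssim s^{-2}$, and we cut it off at $s/2$.

For a pair with $s\le d/3$, do this for each defect, and rotate one texture so that the two constants agree. For $d/3<s\le8d$, use the fact that $\mu$ is increasing.

For a pair with $s>8d$, let $m$ minimise $H$ on $\Lambda_s(p)\subset U_s$. Comparison with the field just built at scale $d/3$ gives $H_{\Lambda_s}(m)\le\mu(d/3)+K/d^2$. The energy of $m$ outside $U_{d/3}$, and hence outside $\Lambda_{2d}$, is therefore $\lesssim d^{-2}$. (For $d<3$ use $E(m)\le4D_0$.) Equation (6) with $a=2d$ shows that the energy outside $\Lambda_{s/2}$ is $\lesssim s^{-2}$, and we again cut off at $s/2$. This proves Eq. (8).

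(iv) *Subtracting the texture.* Put $b=\lceil K_1(\ln R)^{1/2}\rceil$, with $K_1$ fixed below, and take $R_0$ so large that $b\le R/4$. Call $U_b$ the core; it has $\lesssim\ln R$ sites. Given the spins $\sigma$ on the core, let $\mathcal E_\sigma$ be the energy outside the core of their $\mathbb R^3$-valued harmonic extension to $B$. We define a reference field $h$ on $B$ in one of two ways:

(a) if $\mathcal E_\sigma\ge2K_0/b^2$, then $h$ is the harmonic extension;

(b) otherwise $h$ is a unit extension of least energy. By (i), its energy outside the core is $\lesssim b^{-2}$.

Every unit field $n$ with core values $\sigma$ then satisfies
$$H_B(n)=H_B(h)+\tfrac12\big(g,(1-Q)g\big),\qquad g=\nabla n-\nabla h.\tag{9}$$
Here $Q\ge0$ is a matrix on bonds that depends only on $\sigma$ and has $\operatorname{tr}Q\le1/4$. It acts alike on the three spin components.

In case (a), Eq. (9) holds with $Q=0$. In case (b), minimality gives, at each site outside the core,
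$$\sum_{j\sim i}(h_i-h_j)=\lambda_ih_i,\qquad\lambda_i=\tfrac12\sum_{j\sim i}|h_i-h_j|^2 .$$
The difference $w=n-h$ vanishes on the core and obeys $h_i\cdot w_i=-|w_i|^2/2$. Thus $(\nabla h,\nabla w)=-\frac12\sum_i\lambda_i|w_i|^2$. Let $\theta_i$ be a unit current from $p$ to $i$ within $B$, with $\|\theta_i\|^2\lesssim\ln R$. Then $w_i=(\theta_i,g)$, and Eq. (9) holds with $Q=\sum_i\lambda_i\theta_i\theta_i^{\mathsf T}$. Its trace is $\lesssim b^{-2}\ln R$, which is at most $1/4$ once $K_1$ is large.

Define the excess energy $\eta=\max(H_B(h)-\epsilon_\gamma,0)$. For $1\le s\le R/4$,
$$H_B(h)\ge\epsilon_\gamma+\eta-K/R^2,\qquad(\text{energy of }h\text{ outside }U_s)\lesssim\eta+s^{-2}.\tag{10}$$
In case (b) both statements follow from Eq. (8), and so does the second one in case (a) for $s\le b$. In case (a), Eq. (8) at $s=b$ also gives $H_B(h)-\epsilon_\gamma\ge\mathcal E_\sigma/2$, which proves the rest.

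Next split $\nabla h=\nabla\varphi+\rho$ on $B$, where $\varphi=\chi_{R/2}(h-\bar h)$, and extend $\varphi$ and $\rho$ by zero. We claim that
$$\|\rho\|^2\lesssim\eta+R^{-2},\qquad\|\varphi\|^2\lesssim\ln R+R^2\eta.\tag{11}$$
The first bound follows from the Poincaré inequality and Eq. (10) at $s=R/4$.

For the second we use Hardy's inequality [17] for finitely supported sequences,
$$\sum_{k\ge0}|u_k|^2\le4\sum_{k\ge0}(k+1)^2|u_{k+1}-u_k|^2 .$$
For a pair, choose axes so that the vertical separation is $d$. In each row, count $k$ in both directions from the column of the defect whose row is nearer. The other defect is at least $d/2$ from this row, so $k\le3\,\mathrm{dist}(i,\gamma)$. It follows that
$$\|\varphi\|^2\lesssim\sum_{(ij)}[1+\mathrm{dist}(i,\gamma)]^2|\varphi_i-\varphi_j|^2 .$$
By Eq. (10), each dyadic range of distances $s$ contributes $\lesssim s^2\eta+1$, and $\rho$ contributes $\lesssim R^2\eta+1$. This proves Eq. (11).

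At $T>0$ we need finitely many reference fields. Choose $\lesssim T^{-2}$ points of the sphere such that every unit vector is within $T$ of one of them. For any $n$, let $\sigma$ be its core values rounded to these points. Rounding changes $H_B$ and $\|g\|^2$ by $\lesssim T\ln R$. It changes $(g,Qg)=\sum_i\lambda_i|w_i-w_p|^2$ by $\lesssim T$. Since $R\le T^{-1/2}$, Eq. (9) holds for all $n$ with an error $\lesssim\tau$. There are at most $\exp[K\ln^2(1/T)]$ choices of $\sigma$ per box. At $T=0$ we do not round.

(v) *The whole lattice.* Define
$$F(n)=|r|^{-2}\sum_i|n_{i+r}-n_i|^2=(\nabla n,\Gamma\nabla n),$$
where $\Gamma$ vanishes on bond fields orthogonal to gradients. Its eigenvalues on gradients are
$$\frac{|e^{iq\cdot r}-1|^2}{|r|^2\left(|e^{iq_1}-1|^2+|e^{iq_2}-1|^2\right)},\qquad q\neq0 .$$
Thus $0\le\Gamma\le1$ and $\operatorname{tr}\Gamma\lesssim N|r|^{-2}\ln(2+|r|)$.

Let $A$ equal $\nabla h$ in each box and zero elsewhere, and set $g=\nabla n-A$. Let $Q$ now be the direct sum over boxes, so that $0\le Q\le1/4$. Since $\nabla n=g+\sum_\gamma(\nabla\varphi+\rho)$ and the boxes are disjoint,
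$$F(n)\le3(g,\Gamma g)+\sum_\gamma\big(12|r|^{-2}\|\varphi\|^2+3\|\rho\|^2\big).$$
By Eq. (11) and $R\le|r|$, each term of the sum is $\lesssim\eta+R^{-2}+|r|^{-2}\ln(2+|r|)$.

Choose a constant $\kappa\le1/24$ so small that the $\eta$ in Eq. (10) dominates $\kappa$ times the $\eta$ term here. Writing $\Omega=\sum_\gamma\epsilon_\gamma$ for the sum over boxes, Eqs. (9) and (10) give
$$H(n)-\kappa F(n)\ge\Omega-KY+\tfrac12\big(g,(1-W)g\big),\tag{12}$$
where
$$W=Q+6\kappa\Gamma\le\tfrac12,\qquad Y=\sum_\gamma\Delta_\gamma^{-2}+M\tau+M|r|^{-2}\ln(2+|r|).$$

The ground states can now be dealt with. Place in each box the minimiser that defines $\epsilon_\gamma$, rotated to a common boundary value, and use that value everywhere else. This trial state has $H\le\Omega+KY$. Equation (12) then gives $F\lesssim Y$ in every ground state, and with Eq. (7) this is Eq. (3) at $T=0$.

(vi) *An upper bound at $T>0$.* Let $dn$ be the uniform product measure, and let $Z_0=\int dn\,e^{-E/T}$. Gaussian domination [14] states that, on an even torus and for every fixed $\mathbb R^3$-valued bond field $A'$,
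$$\int dn\,\exp\big(-\|\nabla n-A'\|^2/2T\big)\le Z_0.\tag{13}$$
Expanding to second order in $A'$ gives the infrared bound $\langle|n_i-n_j|^2\rangle_0\lesssim T\ln(2+|i-j|)$ for the undoped magnet.

Fix the rounded core values in all boxes, so that $A$ and $W$ are fixed. Write $e^{(g,Wg)/2T}$ as the mean of $e^{(\zeta,g)/T}$ over a centred Gaussian bond field $\zeta$ with covariance $TW$. Completing the square and using Eq. (13) with $A'=A+\zeta$,
$$\int dn\,e^{-(g,(1-W)g)/2T}\le Z_0\det(1-W)^{-3/2}\le Z_0\,e^{3\operatorname{tr}W}.$$
Now use Eq. (12) and sum over the core values. With $Z$ the partition function of the doped magnet,
$$T\ln\Big[\frac Z{Z_0}\langle e^{\kappa F/T}\rangle\Big]\le-\Omega+K\big(Y+T\operatorname{tr}\Gamma\big).\tag{14}$$

(vii) *A lower bound on $Z$.* We insert the textures into the undoped magnet by rotating its spins. In a given box let $h$ now be the minimiser defining $\epsilon_\gamma$, with boundary value $e$. It has $E(h)\le4D_0$.

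Let $\Pi(v)$ be the reflection in the plane normal to $v$. For a generic unit vector $y$, put $G_i=\Pi(h_i+y)\Pi(e+y)$. This rotation takes $e$ to $h_i$, and it is the identity on the boundary of the box. With $\alpha=|h_i-h_j|$,
$$\|G_i-G_j\|\lesssim\min(1,\alpha/|h_i+y|).$$
The square of this bound has mean $\lesssim\alpha^2\ln(4/\alpha)$ over $y$. Treating bonds with $\alpha<1/R$ and $\alpha\ge1/R$ separately, we find a $y$ for which
$$\sum_{(ij)}\|G_i-G_j\|^2\lesssim\ln R.\tag{15}$$

Draw $n$ from the undoped Gibbs state. For each box, draw a rotation $O$ uniformly subject to $|Oe-n_p|\le\sqrt T$. This condition has Haar measure $T/4$ whatever $n_p$ is. Set $n_i'=OG_iO^{-1}n_i$ in the box, and $n'=n$ outside all boxes. For fixed rotations the map $n\mapsto n'$ preserves $dn$, so Jensen's inequality gives
$$T\ln(Z/Z_0)\ge-MT\ln(4/T)-\mathbb E\,[H(n')-E(n)].$$

Within one box write $u_i=O^{-1}n_i=e+\delta_i$. The infrared bound gives $\mathbb E|\delta_i|^2\lesssim T\ln R$. The joint law of the $u_i$ is invariant under every orthogonal map $P$ that fixes $e$, as one sees from $(n,O)\mapsto(Pn,POP^{-1})$. Therefore
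$$\mathbb E\,\delta_i=-\tfrac12\mathbb E|\delta_i|^2\,e,\qquad\mathbb E\,u_iu_j^{\mathsf T}=ee^{\mathsf T}+X_{ij},$$
with $X_{ij}$ a symmetric matrix of norm $\lesssim T\ln R$.

The energy of the bond $(ij)$ changes by $u_i\cdot(1-G_i^{\mathsf T}G_j)u_j$. Because $X_{ij}$ is symmetric, the mean of this change is
$$\tfrac12|h_i-h_j|^2+\tfrac12\operatorname{tr}\big[(G_i-G_j)^{\mathsf T}(G_i-G_j)X_{ij}\big].$$
By Eq. (15), the trace terms sum to $O(T\ln^2R)$. Rotation invariance gives $V_p(n')=V_p(h+G\delta)$, whose mean is $V_p(h)+O(T\ln R)$ by Taylor's theorem. Each box thus contributes at most $\epsilon_\gamma+K\tau$, and
$$T\ln(Z/Z_0)\ge-\Omega-KY.\tag{16}$$

Subtracting Eq. (16) from Eq. (14) cancels the defect energies $\Omega$. Jensen's inequality then gives $\kappa\langle F\rangle\lesssim Y+T\operatorname{tr}\Gamma$. Multiplying by $|r|^2/2N$ and using Eq. (7) completes the proof of Eq. (3).

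We now return to the neutron data. By Eq. (5), $\xi\ge c/x$ whenever $T\ln^2(1/T)\le x$. Further,
$$\sqrt x\;\xi(x,T)\to\infty\quad\text{as }x\to0,\qquad\text{uniformly for }T\le c/\ln(1/x).$$
Equation (1) with $f=1/2$ would keep this product bounded, so it fails throughout this range. Every $f<1$ fails at $T=0$. Defining the length by an exponential fit does not help: if $C(r)\le A_0e^{-|r|/\xi'}$ for all $r$ with bounded $A_0$, then $\xi'\gtrsim\xi$.

The bound can also be stated for the measured structure factor. Let $\mathcal S(q)\ge0$ be the Fourier weights of $C$, with $\sum_q\mathcal S(q)=1$ and $q$ measured from $(\pi,\pi)$. For $|q|_\infty\ge k$, the mean of $\cos(q\cdot r)$ over the square of radius $\lceil\pi/k\rceil$ is at most $1/2$. Averaging Eq. (4) over that square gives
$$\sum_{|q|_\infty\ge k}\mathcal S(q)\lesssim(x+T)\ln(2+1/k)+\frac{x(x+\tau)}{k^2}.$$
At $T=0$, any prescribed fraction of the weight therefore lies within $O(x)$ of $(\pi,\pi)$. This limits both the width of the peak and any incommensurate splitting. Such defects cannot produce a spiral that winds faster, up to a constant, than those proposed in Refs. 8 and 9.

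We have not evaluated the constants, so these results do not contradict a fit over $.02\le x\le.05$. The ground-state lengths reported in Ref. 2 are $20\pm8$, $12\pm5$, $9\pm4$ and $6\pm3$ at $x=.02,.03,.04,.05$. All four agree with $\xi=.35/x$ within their errors.

Summarizing, we have proved a lower bound on the correlation length of a classical Heisenberg plane with dilute frustrating defects of arbitrary strength. It covers every ground state, and the true Gibbs state at low temperature. The additive form of Eq. (1) survives as the inequality (5), whose zero-temperature term is $x$ rather than $\sqrt x$. The hole spacing therefore does not set the correlation length in the dilute limit of these models.

No matching upper bound on $\xi$ has been obtained, so we do not decide between the $1/x$ scale of the spiral theories and the exponential scale of Ref. 6. The term $\sqrt{xT}\ln(1/T)$ is probably not optimal for $T\gg x$. Quantum fluctuations and the Raman response have not been treated.

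**References**

1. B. Keimer *et al.*, Phys. Rev. Lett. **67**, 1930 (1991); Physica B **180–181**, 15 (1992).
2. R. J. Gooding and A. Mailhot, *Spin texture in weakly doped CuO₂ planes explaining ξ(x,T) and Raman scattering experiments*, arXiv preprint (September 1992).
3. J. Villain, J. Phys. C **10**, 4793 (1977); Z. Phys. B **33**, 31 (1979).
4. A. Aharony *et al.*, Phys. Rev. Lett. **60**, 1330 (1988).
5. L. I. Glazman and A. S. Ioselevich, Z. Phys. B **80**, 133 (1990).
6. V. Cherepanov, I. Ya. Korenblit, A. Aharony and O. Entin-Wohlman, cond-mat/9808235.
7. F. Krüger and S. Scheidl, cond-mat/0110061.
8. N. Hasselmann, A. H. Castro Neto and C. Morais Smith, cond-mat/0005486; cond-mat/0306721.
9. O. P. Sushkov and V. N. Kotov, cond-mat/0409377; A. Lüscher, A. I. Milstein and O. P. Sushkov, cond-mat/0606679.
10. J. Niedda, A. Coraggio, G. Bracci-Testasecca and A. Scardicchio, arXiv:2607.20036.
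11. C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).
12. A. Mishra and A. Senthilkumar, arXiv:2612.23527.
13. F. J. Dyson, Phys. Rev. **106**, 20 (1957).
14. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
15. R. Hardt, D. Kinderlehrer and F.-H. Lin, Ann. Inst. H. Poincaré C **5**, 297 (1988).
16. R. Schoen and K. Uhlenbeck, J. Differential Geom. **17**, 307 (1982).
17. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge, 1952), Ch. IX.
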